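\documentclass[oneside,notitlepage,12pt]{article}

\usepackage{amssymb}
\usepackage[leqno]{amsmath}
\usepackage{amsthm}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}

\setlist{itemsep=0pt}
\setlist[enumerate,1]{label=\upshape(\arabic*)}

\newtheorem{tw}{Theorem}[section]
\newtheorem{wn}[tw]{Corollary}
\newtheorem{lm}[tw]{Lemma}
\newtheorem{prop}[tw]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[tw]{Definition}
\newtheorem{question}[tw]{Question}
\theoremstyle{remark}
\newtheorem{uwgi}[tw]{Remark}
\newtheorem{observation}[tw]{Observation}

\newcommand\set[1]{\{#1\}}
\newcommand\seq[1]{\langle #1\rangle}
\newcommand\subs{\subseteq}
\newcommand\eps{\varepsilon}
\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\R{\mathbb{R}}
\newcommand\U{\mathbb{U}}
\newcommand\M{\mathbb{M}}
\newcommand\Qpos{\Q^{\geq 0}}
\newcommand\cc{\mathfrak{c}}
\newcommand\PP{\mathcal{P}}
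\newcommand\Aut{\operatorname{Aut}}
\newcommand\Iso{\operatorname{Iso}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\dom{\operatorname{dom}}
\newcommand\rng{\operatorname{rng}}
\newcommand\hl{\operatorname{hl}}

\title{Generic dc-actions and generic lifts on two-sorted ultrametric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Barto\v{s}, Kubi\'s, Kwiatkowska and Malicki proved that the rational Urysohn ultrametric space $\U$ has a generic dc-automorphism, that is, a generic action of $\Z$. We prove that every virtually polycyclic group has a generic action on $\U$ and on its convexly ordered expansion, and that this remains true when the action on the distances is prescribed arbitrarily. For metabelian groups and solvable linear groups we prove a converse: if every product of a finite index subgroup with $\Z^m$ has a generic action on $\U$, then the group is polycyclic.

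We also determine exactly which $n$-tuples of automorphisms of the distance set have a generic lift to $\U$.
\end{abstract}

\tableofcontents

\section{Introduction}

A \emph{two-sorted ultrametric space} consists of a set $X$ of points, a linear order $D$ of distances with least element $0$, and a symmetric map $d\colon X\times X\to D$ that vanishes exactly on the diagonal and satisfies $d(x,z)\leq\max\set{d(x,y),d(y,z)}$. A \emph{dc-embedding} is an injection on points together with an order embedding on distances, preserving $0$ and $d$. These notions are due to Barto\v{s}, Kubi\'s, Kwiatkowska and Malicki~\cite{BKKM1}. They showed that the finite spaces form a Fra\"iss\'e class whose limit $\U$ is the rational Urysohn ultrametric space, and that the finite convexly ordered spaces have a limit $\U^\prec$ as well. We write $\Aut$ for the group of dc-automorphisms and $\Iso$ for the group of isometries.

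An action of a countable group $\Gamma$ on $\U$ by dc-automorphisms, a \emph{dc-action} for short, is \emph{generic} if its conjugacy class is comeager in $\Hom(\Gamma,\Aut(\U))$. In this language, the main theorem of~\cite{BKKM2} says that $\Z$ has a generic dc-action. The same paper shows that the free group of rank two has none, and asks whether $\Z$ has a generic action on $\U^\prec$.

One can ask a finer question. Fix an action $\varphi$ of $\Gamma$ on the ordered set of distances $\Qpos$. Its \emph{lifts}, the dc-actions inducing $\varphi$, form a Polish space on which $\Iso(\U)$ acts by conjugation. We call a lift \emph{generic} if its orbit is comeager there. Malicki's theorem on ample generics for isometries~\cite[Corollary~6.1]{Mal}, in the form recalled in~\cite{BKKM2}, says that the trivial action of a finitely generated free group has a generic lift.

Generic actions of non-free groups on other structures were studied by Rosendal~\cite{Ros} and by Doucha and Malicki~\cite{DM}, mainly through approximation by actions on finite structures. Such approximation is impossible as soon as a distance is moved. Glasner, Kitroser and Melleray~\cite{GKM} characterized the groups with a generic action on a countable set by means of isolated subgroups. We combine their idea with that of a finite configuration which determines its orbits, as in Kuske--Truss~\cite{KT}, Kaplan--Rzepecki--Siniora~\cite{KRS} and~\cite{BKKM2}. Those three papers extend the orbits of a single partial automorphism point by point. In the presence of group relations we work with whole actions instead.

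Our results are the following.
\begin{itemize}
\item Every virtually polycyclic group has a generic action on $\U$ and on $\U^\prec$. Moreover, \emph{every} action of such a group on $\Qpos$ has a generic lift to each of these spaces (Theorem~\ref{thm:main}).

\item In particular, both spaces have generic commuting $n$-tuples of dc-automorphisms for all $n$ (Corollary~\ref{cor:commuting}). For $n=1$ this recovers the main theorem of~\cite{BKKM2} and answers \cite[Question~6.4]{BKKM2}. A related result on ball-preserving bijections of ordered ultrametric spaces is due to Malicki~\cite[Theorem~5.13]{Mal2}.

\item For $n\geq2$, an $n$-tuple of automorphisms of $\Qpos$ has a generic lift to $\U$ if and only if its common fixed points are unbounded and every distance has a finitely generated stabilizer in the free group of rank $n$ (Theorem~\ref{thm:tuples}).

\item A group with a generic dc-action is finitely generated (Proposition~\ref{prop:fg}). A virtually nilpotent-by-abelian group $\Gamma$ is virtually polycyclic if and only if $\Gamma_0\times\Z^m$ has a generic dc-action for every finite index subgroup $\Gamma_0$ and every $m$ (Theorem~\ref{thm:converse}). We do not obtain this converse for all solvable groups (Question~\ref{que:solvable}).
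\end{itemize}

\section{Preliminaries}

\subsection{Spaces with a group action}

A \emph{space} is a two-sorted ultrametric space. Groups, spaces and linear orders are countable, apart from $\R$, Dedekind completions and full automorphism groups. For $r>0$ we put
\[
B(x,r)=\set{y: d(x,y)<r},\qquad B[x,r]=\set{y: d(x,y)\leq r}.
\]
A ball is always considered together with its radius. The \emph{children} of $B[x,r]$ are the open balls of radius $r$ contained in it. A linear order on the points is \emph{convex} if all balls are convex. Giving such an order amounts to ordering the children of every closed ball.

In this section and in Section~\ref{sec:poly} we treat two cases at once. In the \emph{unordered case} we put $\M=\U$. In the \emph{ordered case} all spaces carry a convex order, all embeddings and actions preserve it, and $\M=\U^\prec$. Up to isometry, $\M$ is the only nonempty space with distance set $\Qpos$ in which the children of each closed ball form an infinite set, respectively a copy of $\Q$. The back-and-forth argument behind this also shows that isometries between finite subspaces of $\M$ extend to elements of $\Iso(\M)$.

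A \emph{$\Gamma$-order} is a linear order with an action of $\Gamma$ by automorphisms, and a \emph{$\Gamma$-space} is a space with an action of $\Gamma$ by dc-automorphisms. A $\Gamma$-space is \emph{over} $D$ if $D$ is its $\Gamma$-order of distances. When we count orbits of a space, we mean orbits of points. The stabilizer of any object $a$ is denoted by $\Gamma_a$. We will often use the fact that a finite orbit in a $\Gamma$-order is a fixed point.

\begin{lm}\label{lm:embed}
Every $\Gamma$-space embeds equivariantly into an action of $\Gamma$ on $\M$. If its distance set is $\Qpos$, the embedding can be taken to be the identity on distances.
\end{lm}
\begin{proof}
We may assume that there is a point and a positive distance. Unless $D=\Qpos$, replace $D\setminus\set0$ by the lexicographic product $(D\setminus\set0)\times\Q$, so that $D\cong\Qpos$. For every open ball $B(x,r)$ add two points. The distance between distinct points attached to $B(x,r)$ and $B(x',r')$ is $\max\set{r,r',d(x,x')}$, where an old point $x$ is treated as having $r=0$. The two points form new children of $B[x,r]$, and in the ordered case we place them immediately before and after $B(x,r)$. The action extends canonically. After $\omega$ repetitions we obtain $\M$.
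\end{proof}

\subsection{Amalgamation}

The amalgams constructed for $\Gamma=\Z$ in \cite[Section~5.1]{BKKM2} are canonical, so they work for any group. To amalgamate $\Gamma$-orders $Q_1,Q_2$ over $Q_0$, compare a point of $Q_1\setminus Q_0$ with a point of $Q_2\setminus Q_0$ by their cuts in $Q_0$, and put the former first if the cuts agree. For $\Gamma$-spaces $Y_1,Y_2$ over $D$ with $Y_1\cap Y_2=X\neq\emptyset$, the formula
\begin{equation}\label{eq:amalgam}
d(y_1,y_2)=\inf_{x\in X}\max\set{d(y_1,x),d(x,y_2)}\qquad(y_i\in Y_i)
\end{equation}
extends the two ultrametrics to an invariant pseudo-ultrametric on $Y_1\cup Y_2$ with values in the completion of $D$; see \cite[Lemma~5.1]{BKKM2}. We will need to stay inside $D$.

\begin{lm}\label{lm:amalgam}
If every point of $Y_1$ and of $Y_2$ has a nearest point in $X$, then $Y_1\cup Y_2$ can be made into a $\Gamma$-space over $D$ extending $Y_1$ and $Y_2$.
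\end{lm}
\begin{proof}
If $x_1\in X$ is nearest to $y_1$, then $d(x_1,x)\leq d(y_1,x)$ for all $x\in X$. Hence the infimum in~\eqref{eq:amalgam} is attained at $x_1$, which settles the unordered case.

It also follows that an open or closed ball meeting both $Y_1$ and $Y_2$ meets $X$. So a closed ball disjoint from $X$ lies in one $Y_i$, and its children are already ordered. For a closed ball meeting $X$, its sets of children in $Y_1$ and in $Y_2$ intersect in its set of children in $X$. We order their union by the rule for amalgamating linear orders. The result is invariant.
\end{proof}

\subsection{Conditions}

A \emph{condition} $\cc$ is a finite subspace of a $\Gamma$-space (finite in both sorts), together with finitely many true equations $ga=b$ between its elements. A \emph{realization} of $\cc$ in a $\Gamma$-space $Y$ is a dc-embedding of this subspace into $Y$ under which the equations hold. A condition $\cc'$ \emph{extends} $\cc$ if it contains its subspace and realizations of $\cc'$ restrict to realizations of $\cc$. A condition in $X$ \emph{determines} $X$ if each of its realizations extends to an equivariant dc-embedding of $X$.

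These notions have versions \emph{over} a fixed $\Gamma$-order $D$, in which only spaces over $D$ and isometric embeddings are allowed. For $D=\Qpos$ with an action $\varphi$ we say \emph{over $\varphi$}. The following is a form of the criterion of Kechris and Rosendal~\cite{KR}.

\begin{prop}\label{prop:criterion}
The group $\Gamma$ has a generic action on $\M$ if and only if:
\begin{itemize}
\item[\upshape(J)] any two conditions are realized in a common $\Gamma$-space;
\item[\upshape(W)] every condition $\cc$ has an extension $\cc'$ such that any two extensions of $\cc'$ have realizations in a common $\Gamma$-space that agree on $\cc$.
\end{itemize}
An action $\varphi$ on $\Qpos$ has a generic lift to $\M$ if and only if {\upshape(J)} and {\upshape(W)} hold over $\varphi$.
\end{prop}
\begin{proof}
We use Rosendal's criterion \cite[Proposition~3.2]{BMT}. A continuous action of a Polish group on a nonempty Polish space has a comeager orbit if and only if it is topologically transitive and the following holds: for each identity neighborhood $V$, every nonempty open set has a nonempty open subset in which any two nonempty open sets $W_1,W_2$ satisfy $VW_1\cap W_2\neq\emptyset$.

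By Lemma~\ref{lm:embed} and homogeneity, a condition whose subspace is placed in $\M$ defines a nonempty open set of actions (or lifts), and these sets form a basis. Let $W_1,W_2$ be defined by two conditions, and let $V$ be the pointwise stabilizer of a common subspace $A$. For the same reason, $VW_1\cap W_2\neq\emptyset$ if and only if the conditions have realizations in a common $\Gamma$-space that agree on $A$. So the two parts of the criterion are (J) and (W).
\end{proof}

\begin{observation}\label{obs:decides}
If $\cc'$ is as in (W), then $\cc'$ \emph{decides} $\cc$: the $\Gamma$-space generated by the elements of $\cc$ is the same in all realizations of $\cc'$. Indeed, a disagreement between two realizations involves only finitely many translates, so it is recorded by two extensions of $\cc'$, and these violate (W).
\end{observation}

\section{Isolated actions on linear orders}

Throughout this section $H$ is virtually polycyclic, and $\hl(H)$ denotes its Hirsch length. Every subgroup of $H$ is finitely generated and, by Mal'cev's theorem, is an intersection of subgroups of finite index. Subgroups of infinite index have smaller Hirsch length. We refer to~\cite{LR} for these and other facts about solvable groups. \emph{Increasing} always means strictly increasing.

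\begin{df}
An $H$-order $P$ with finitely many orbits is \emph{isolated} if there is a finite $E\subs P$ such that every equivariant map from $P$ to an $H$-order that is increasing on $E$ is increasing on $P$. \emph{Isolated $H$-sets} are defined likewise, with ``injective'' in place of ``increasing''.
\end{df}

We will approximate every $H$-order with finitely many orbits by isolated ones. As in the work of Rivas and Tessera~\cite{RT} on left orders of solvable groups, the starting point is a theorem of Plante~\cite{Pl}. It says that for every polycyclic group of increasing homeomorphisms of $\R$ there is a nonzero Radon measure which each element of the group multiplies by a constant.

\begin{lm}\label{lm:plante}
Let $Q$ be an $H$-order with more than one point in which every orbit is cofinal and coinitial. Then there are an action of $H$ on $\R$ by increasing affine maps, without a global fixed point, and a nondecreasing equivariant map $\mu\colon Q\to\R$.
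\end{lm}
\begin{proof}
Completing the lexicographic product $Q\times\Q$ gives a line on which $H$ acts without a global fixed point. The image of $H$ is amenable and left-orderable, hence locally indicable~\cite{Mor}, and hence polycyclic by induction on the Hirsch length. The distribution function $\mu$ of Plante's measure is nondecreasing, nonconstant, and equivariant for an affine action.

Suppose this action fixes $y$. Then $\set{\mu<y}$, $\set{\mu=y}$ and $\set{\mu>y}$ are invariant intervals, so only one of them is nonempty. We replace $\mu$ by $\pm\log|\mu-y|$, which is equivariant for an action by translations. That action is nontrivial, since otherwise all level sets of $\mu$ would be invariant intervals.
\end{proof}

\begin{lm}\label{lm:affine}
Let $k$ be a subfield of $\R$, and let $G$ be a virtually polycyclic group of increasing affine maps of $k$. Suppose that $G$ contains a nontrivial translation and that its slopes generate the field $k$. If $Y\subs k$ is a nonempty finite union of orbits, then the $G$-order $Y^\pm$ obtained by splitting each $y\in Y$ into two points $y^-<y^+$ is isolated.
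\end{lm}
\begin{proof}
If all slopes are $1$, then $k=\Q$ and $G$ is generated by a positive translation $t$. The finite interval $[y^-,ty^-]$ witnesses that $Y^\pm$ is isolated. So assume that some slope $\lambda(g)$ differs from $1$.

Identify the translation subgroup $T$ of $G$ with a subgroup of $k$. It is nonzero, finitely generated, and invariant under multiplication by slopes. Hence the $\Q$-algebra generated by the slopes is finite-dimensional. It follows that this algebra is $k$, that $k$ is a number field, and that $T$ spans $k$ over $\Q$. Given $y\in Y$, choose $n$ such that $\frac1nT$ contains $y$ and the constant terms of finitely many generators of $G$. Then $Gy\subs\frac1nT$, so $TG_y$ has finite index in $G$.

Let $f$ be an equivariant map of $Y^\pm$ onto a $G$-order $Q$. If $f$ is increasing on a suitable finite set, then $f(y^-)<f(y^+)$ for all $y$, and every orbit of $Q$ is cofinal and coinitial. Lemma~\ref{lm:plante} gives a second affine action of $G$, with slopes $\lambda'(g)$, and a map $\mu\colon Q\to\R$. Put $m=\mu\circ f$.

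The subgroup $[G,G]$ contains $(\lambda(g)-1)T$, so it has finite index in $T$. Thus each $u\in T$ acts in the second action as the translation by some $\tau(u)$. We have $\tau\neq0$, since otherwise $TG_y$, and therefore $G$, would fix $m(y^+)$. Extend $\tau$ to a $\Q$-linear map on $k$. Since $\tau(\lambda(g)u)=\lambda'(g)\tau(u)$ and the slopes span $k$, we get $\tau=c\sigma$ for a real $c\neq0$ and a field embedding $\sigma\colon k\to\R$, and $\lambda'=\sigma\circ\lambda$.

For $y,z\in Y$ there are $g\in G_y$ and $h\in G_z$ with the same slope $\lambda\neq1$, because the slopes of each stabilizer form a finite index subgroup of $\lambda(G)$. Then $hg^{-1}$ is the translation by $(1-\lambda)(z-y)$. In the second action $g$ fixes $m(y^\pm)$ and $h$ fixes $m(z^\pm)$, so there $hg^{-1}$ is the translation by $(1-\sigma(\lambda))(m(z^\pm)-m(y^\pm))$. Therefore
\[
m(z^\pm)-m(y^\pm)=c\,\sigma(z-y).
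\]
There are finitely many pairs $(\sigma,\operatorname{sgn}c)$. Distinct embeddings are linearly independent over $\R$, so for each pair other than $(\operatorname{id},+)$ there is a positive $u\in T$ with $c\,\sigma(u)<0$. This pair is excluded by the single inequality $f(y^+)<f((y+u)^+)$. Hence, if $f$ is increasing on a large enough finite set, chosen independently of $f$, then $\sigma=\operatorname{id}$ and $c>0$. In that case $f$ is increasing.
\end{proof}

\begin{prop}\label{prop:isolated}
Let $Q$ be an $H$-order with finitely many orbits, and let $E\subs Q$ be finite. Then there is an equivariant map from $Q$ to an isolated $H$-order that is increasing on $E$. The analogous statement holds for $H$-sets and maps injective on $E$.
\end{prop}
\begin{proof}
For sets, Mal'cev's theorem gives a map to a finite $H$-set. For orders we use induction on $\hl(H)$.

The convex hulls of orbits partition $Q$ into finitely many invariant intervals. A finite ordered sum of isolated $H$-orders, with a fixed point inserted between consecutive summands, is isolated. So we may assume that $Q$ is a single hull with more than one point. Take the action $gy=\lambda(g)y+b(g)$ and the map $\mu$ from Lemma~\ref{lm:plante}. As there is no global fixed point, some $g_0$ acts as a nontrivial translation.

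Let $k$ be the field generated by the slopes. Choose a $k$-linear map $\theta\colon\R\to k$ preserving the signs of $b(g_0)$ and of all $\mu(x)-\mu(x')$ with $x,x'\in E$. To get one, send the members of a basis of the $k$-span of these numbers to nearby rationals, and extend linearly. Then $\nu=\theta\circ\mu$ is nondecreasing on $E$, and it is equivariant for the action $gy=\lambda(g)y+\theta(b(g))$ on $k$. Put $Y=\nu(Q)$. By Lemma~\ref{lm:affine}, $Y^\pm$ is isolated.

Let $y$ represent an orbit of $Y$. The fiber $\nu^{-1}(y)$ is an $H_y$-order with finitely many orbits, and $\hl(H_y)<\hl(H)$. By induction it maps equivariantly to an isolated $H_y$-order $P_y$, increasingly on a translate of $E\cap\nu^{-1}(y')$ for each $y'\in Hy$. Transport $P_y$ and this map along the orbit, and let $P$ be obtained from $Y^\pm$ by inserting $P_y$ between $y^-$ and $y^+$ for every $y\in Y$. The resulting map $Q\to P$ is increasing on $E$. An equivariant map on $P$ is increasing as soon as it is increasing on $Y^\pm$ and on $[y^-,y^+]$ for each representative $y$. Hence $P$ is isolated.
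\end{proof}

\section{Generic dc-actions of polycyclic groups}\label{sec:poly}

We shall realize every condition in a space that is determined by finitely many data and over which one can amalgamate. The construction repeatedly adds a fixed point and decomposes the space around it.

\subsection{Centers}

\begin{lm}\label{lm:center}
Let $H$ be virtually polycyclic, and let $X$ be a nonempty $H$-space over $D$ with finitely many orbits. Then $X$ extends to an $H$-space $X\cup\set o$ over $D$, possibly with $o\in X$, such that $o$ is fixed and $d(o,x)\in d[X\times X]$ for every $x\in X$.
\end{lm}

We call $o$ a \emph{center} of $X$.

\begin{proof}
Let $\mathcal K$ be the set of functions $\xi$ from $X$ to the completion of $D$ that satisfy the ultrametric Kat\v{e}tov inequalities
\[
d(x,y)\leq\max\set{\xi(x),\xi(y)},\qquad \xi(x)\leq\max\set{\xi(y),d(x,y)},
\]
and each of whose values is bounded above by an element of $d[X\times X]$. This set contains the functions $d(a,\cdot)$, and it is closed under finite maxima and under infima of nonincreasing sequences. The group acts on it by $(h\xi)(x)=h\,\xi(h^{-1}x)$. If $\xi\leq\eta$ in $\mathcal K$, then $\eta(x)\leq\max\set{\eta(y),\xi(x)}$ for all $x,y$, so $\eta=\max\set{\xi,\inf\eta}$. Thus the functions above a given one form a chain.

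We find a fixed function by going up a subnormal series of $H$ with finite or cyclic factors. Let $L\lhd L'$ be consecutive terms, and let $\xi$ be fixed by $L$. If $L'/L$ is finite, the maximum of the orbit $L'\xi$ is fixed by $L'$. Otherwise let $t$ generate $L'/L$, and put $\eta=\max\set{\xi,t\xi}$. Both $\eta$ and $t\eta$ lie above $t\xi$, so they are comparable. After replacing $t$ by $t^{-1}$ if necessary we have $t\eta\leq\eta$, and then $\inf_{n\geq0}t^n\eta$ is fixed by $L'$.

Next we show, by induction on the number of orbits, that some fixed $\xi$ has all its values in $d[X\times X]$. If $\xi(x)>\xi(y)$, then $\xi(x)=d(x,y)$. So only a least value $m$ of $\xi$ can fail to be a distance of $X$. It is attained on an invariant set $X_0$, and all distances in $X_0$ are at most $m$. If $X_0=X$, then $m\in d[X\times X]$ by the definition of $\mathcal K$. Otherwise we replace $\xi$ on $X_0$ by the function that the inductive hypothesis gives for $X_0$. The new values are at most $m$, while $d(x,y)=\xi(y)>m$ for $x\in X_0$ and $y\notin X_0$. So the inequalities still hold.

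Put $d(o,x)=\xi(x)$. In the ordered case, a new point $o$ may form a child by itself in a ball meeting $X$. This happens for at most one ball, and we make it the first child there.
\end{proof}

\subsection{Towers}

\begin{df}
An \emph{$H$-tower} over $D$ is a rooted tree $T$ of finite height, with an action of $H$ having finitely many orbits, and with an equivariant \emph{label} $\rho(v)\in D\setminus\set0$ for every vertex $v$ other than the root. Labels are required to decrease strictly from a vertex to its sons. We regard $\rho(v)$ as the length of the edge from $v$ to its parent. The distance between two vertices is the largest length on the path between them.

For a vertex $v$ and $s>0$, let $T(v,s)$ consist of $v$ and its sons with label $s$. The balls with more than one child are the balls $B[v,s]$ with $T(v,s)\neq\set v$, and $T(v,s)$ has exactly one point in each child of such a ball. In the ordered case the sets $T(v,s)$ are equivariantly ordered, which gives $T$ a convex order. The tower is \emph{rigid} if each $T(v,s)$ is isolated as an $(H_v\cap H_s)$-set, respectively order.
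\end{df}

\begin{lm}\label{lm:tower}
Let $H$ be virtually polycyclic, and let $T$ be a rigid $H$-tower over $D$.
\begin{enumerate}
\item Every point of a space extending $T$ has a nearest point in $T$.
\item Every condition in $T$ extends to one that determines $T$ over $D$.
\item If $D\setminus\set0$ is isolated, the extension can be chosen to determine $T$ among all $H$-spaces.
\end{enumerate}
\end{lm}
\begin{proof}
(1) Give the root the label $\infty$. For a point $y$, choose $v\in T$ of maximal depth with $d(y,v)<\rho(v)$. Suppose that $d(y,u)<d(y,v)$ for some $u\in T$. Then $d(u,v)=d(y,v)<\rho(v)$, so $u$ lies in the subtree of a son $w$ of $v$, and $\rho(w)=d(y,v)$. Now $d(y,w)\leq\max\set{d(y,u),d(u,w)}<\rho(w)$, contrary to the choice of $v$.

(2) There are finitely many orbits, and stabilizers are finitely generated. So every finite subset of $T$ lies in a condition whose realizations extend to equivariant maps $f$ on $T$. Choose this subset to contain an edge from each orbit of edges, so that $f$ preserves the lengths of all edges. Let it also contain a finite set witnessing that $T(v,s)$ is isolated, for one pair $(v,s)$ from each of the finitely many orbits of pairs with $T(v,s)\neq\set v$. Then the equivariant map $w\mapsto B(f(w),s)$ embeds $T(v,s)$ into the children of $B[f(v),s]$, for every $v$ and $s$.

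Let $u\neq u'$ in $T$ have last common ancestor $v$ and distance $s$. They are joined to two distinct elements of $T(v,s)$ by paths with all lengths less than $s$. Hence $f(u)$ and $f(u')$ lie in the corresponding distinct children of $B[f(v),s]$. So $f$ preserves their distance and their order.

(3) Enlarge the condition so that its realizations extend to equivariant maps on $D$ and are increasing on a finite set witnessing that $D\setminus\set0$ is isolated. These maps are then embeddings of $D$, and the proof of (2) applies.
\end{proof}

\begin{prop}\label{prop:tower}
Let $H$ be virtually polycyclic, let $X$ be a nonempty $H$-space over $D$ with finitely many orbits, and let $\PP$ be a finite set of pairs of distinct points of $X$. Then there are a rigid $H$-tower $T$ over $D$ and an equivariant map $f\colon X\to T$ preserving the distance, and in the ordered case the order, of each pair in $\PP$. Moreover, every label of $T$ is at most $h\,d(x,y)$ for some $h\in H$ and $(x,y)\in\PP$.
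\end{prop}
\begin{proof}
We use induction on $|\PP|+\hl(H)$. If $\PP=\emptyset$, let $T$ be a point. Otherwise let $r$ be the largest distance of a pair in $\PP$. Write $x\sim y$ if $d(x,y)\leq hr$ for some $h\in H$. This is an invariant equivalence relation, and the stabilizer of a class has finitely many orbits on it. Using Lemma~\ref{lm:center}, choose centers of the classes equivariantly. Let $\xi(x)$ be the distance from $x$ to the center of its class. Note that $\xi(x)\leq hr$ for some $h$. The balls $B(x,\xi(x))$ with $\xi(x)>0$ will be called \emph{branches}. Each branch lies in a class, and $\xi$ is constant on it, so distinct branches are disjoint.

\emph{The first level.} For $s>0$ let $Q_s$ consist of the branches of radius $s$ and an extra fixed point $*$. This is an $H_s$-set with finitely many orbits. In the ordered case, put a branch before or after $*$ according to whether it lies before or after the center of its class, and order the branches on each side as in $X$.

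By Proposition~\ref{prop:isolated}, there are equivariant maps $\pi_s$ from $Q_s$ to isolated $H_s$-sets (orders) $P_s$ that are injective (increasing) on any prescribed finite sets. We choose them for one $s$ in each of the finitely many orbits of radii of branches, and transport them by $H$. For all other $s$ we take $P_s=\set*$. We may thus assume that every $\pi_s$ is injective (increasing) on a set containing $*$, a branch from each orbit of $Q_s$, and every branch of radius $s$ that contains a point of a pair in $\PP$. In particular, no branch is sent to the fixed point $\pi_s(*)$.

Identify all the points $\pi_s(*)$ with the root of $T$. The remaining elements of $P_s$ become its sons with label $s$. Let $f$ send the points with $\xi(x)=0$ to the root.

\emph{The lower levels.} Let $v$ represent an orbit of sons of the root, let $s$ be its label, and let $X_v$ be the union of the branches sent to $v$. If $X_v$ is empty, $v$ will be a leaf. Otherwise $X_v$ is an $H_v$-space with finitely many orbits. Form $\PP_v$ by choosing, for each pair in $\PP$ that has a translate inside a single branch in $X_v$, one such translate. We claim that
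\[
|\PP_v|+\hl(H_v)<|\PP|+\hl(H).
\]
If $H$ does not fix $s$, then $H_v\leq H_s$ has infinite index in $H$, and the Hirsch length drops. If $H$ fixes $s$, then $s\leq hr$ holds for all $h$, since it holds for some $h$. Then a pair at distance $r$ has no translate inside a branch of radius $s$, so $|\PP_v|<|\PP|$.

By induction we get a rigid $H_v$-tower $T_v$ and a map $X_v\to T_v$. The pairs in $\PP_v$ have distance less than $s$, and $H_v$ fixes $s$, so all labels of $T_v$ are less than $s$. Attach $T_v$ with its root at $v$, and transport the tower and the map along the orbit of $v$. This completes the definition of $f$ and of the rigid tower $T$, whose labels have the required bound.

\emph{The pairs are preserved.} For a pair inside one branch this follows from the inductive hypothesis and equivariance. Let $(x,y)\in\PP$ be any other pair, say with $s=\xi(x)\geq\xi(y)$. The two points have the same center, so $s>0$ and $d(x,y)\leq s$. Since $y\notin B(x,s)$, we get $d(x,y)=s$. Associate with $x$ its branch. Associate with $y$ its branch if $\xi(y)=s$, and $*$ otherwise. These are distinct elements of $Q_s$, ordered as $x$ and $y$ are, and $\pi_s$ preserves this. Their images index the children of the ball of radius $s$ around the root that contain $f(x)$ and $f(y)$. So $f$ preserves the distance and the order of the pair.
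\end{proof}

\subsection{Generic actions and generic lifts}

\begin{tw}\label{thm:main}
Let $\Gamma$ be a virtually polycyclic group, and let $\M$ be $\U$ or $\U^\prec$.
\begin{enumerate}
\item Every action of $\Gamma$ on the ordered set $\Qpos$ has a generic lift to $\M$.
\item The group $\Gamma$ has a generic action on $\M$.
\end{enumerate}
\end{tw}
\begin{proof}
We verify (J) and (W) of Proposition~\ref{prop:criterion}. Let $\cc$ be a condition with set of points $A$, which we may take nonempty, in a $\Gamma$-space over $D$. Proposition~\ref{prop:tower}, applied to $\Gamma A$ and all pairs from $A$, realizes $\cc$ in a rigid tower $T$ over $D$.

(1) Here $D=\Qpos$ with the given action. By Lemma~\ref{lm:tower}(2), some extension $\cc'$ of $\cc$ determines $T$ over $D$. Any two extensions of $\cc'$ are therefore realized in $\Gamma$-spaces containing $T$. These amalgamate over $T$ by Lemmas~\ref{lm:tower}(1) and~\ref{lm:amalgam}, which gives (W). Any two towers amalgamate over their roots, which gives (J).

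(2) We first change the distances. Let $Q\subs D$ be the union of the orbits of the labels of $T$ and of the positive distances of $\cc$. Choose a finite $E\subs Q$ containing those distances, the labels of the points of $A$ and of their ancestors, and the labels of the ends of one edge from each orbit of edges. Proposition~\ref{prop:isolated} gives an equivariant map $\theta$ from $Q$ to an isolated $\Gamma$-order $P$ that is increasing on $E$.

The labels $\theta\circ\rho$ still decrease strictly, so they make $T$ a tower over $\set0\cup P$. In the ordered case we order each new set $T(v,s)$ as a subset of the old space $T$. The distance and the order of two points of $A$ are computed from their ancestors, whose labels lie in $E$. So the new tower realizes $\cc$. A second application of Proposition~\ref{prop:tower} realizes $\cc$ in a rigid tower $T'$ over $\set0\cup P$.

By Lemma~\ref{lm:tower}(3), an extension of $\cc$ determines $T'$ among all $\Gamma$-spaces. We now get (W) and (J) as in (1), amalgamating first the $\Gamma$-orders of distances and then the points.
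\end{proof}

\begin{wn}\label{cor:commuting}
For every $n\geq1$, the spaces of commuting $n$-tuples in $\Aut(\U)$ and in $\Aut(\U^\prec)$ each contain a comeager diagonal conjugacy class. In particular, $\U^\prec$ has a generic dc-automorphism.
\end{wn}
\begin{proof}
Apply Theorem~\ref{thm:main}(2) to $\Z^n$.
\end{proof}

Part (1) of the theorem strengthens the main result of~\cite{BKKM2} already for $\Gamma=\Z$. That result is the case $G=\Aut(\Qpos)$ of the next corollary, since $\Q$ has a generic automorphism by Truss~\cite{Tr}.

\begin{wn}
Let $G$ be a closed subgroup of $\Aut(\Qpos)$. The group of all dc-automorphisms of $\U$ with distance part in $G$ has a comeager conjugacy class if and only if $G$ has one.
\end{wn}
\begin{proof}
By \cite[Theorem~4.4]{BKKM1}, this group is homeomorphic to $\Iso(\U)\times G$, the distance part being the second coordinate. If $\varphi$ is generic in $G$, then the conjugacy class of its generic lift is comeager in the fiber over each conjugate of $\varphi$. So it is comeager by the Kuratowski--Ulam theorem. By the same theorem, a comeager class projects onto a comeager class.
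\end{proof}

\section{Generic lifts of tuples}

By Theorem~\ref{thm:main}, every single automorphism of $\Qpos$ has a generic lift. We now treat arbitrary $n$-tuples with $n\geq2$. Let $F$ be the free group on $g_1,\dots,g_n$, and fix an action $\varphi$ of $F$ on $D=\Qpos$. All spaces in this section are unordered and over $\varphi$.

The \emph{Schreier graph} has the vertices $s\in D\setminus\set0$ and the edges $s\to g_is$. The stabilizer $F_s$ is finitely generated if and only if the component of $s$ has only finitely many edges outside a spanning tree.

A \emph{system} is a finite space $A$ with partial injections $p_1,\dots,p_n$ satisfying $d(p_ia,p_ib)=g_i\,d(a,b)$. Every system is a condition, with the equations $g_ia=p_ia$. Indeed, we may embed $A$ in $\U$, lift each $\varphi(g_i)$ arbitrarily, and correct the lift by an isometry so that it extends $p_i$. Conversely, every condition extends to a system, by adding the intermediate points of its equations.

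\subsection{Complete systems}

\begin{df}
A system is \emph{complete} if all $p_i$ are nonempty and there is a finite set $\Delta\subs D\setminus\set0$, containing the positive distances occurring in $A$, such that:
\begin{enumerate}[label=(\alph*)]
\item a reduced path in the Schreier graph with both ends in $\Delta$ stays in $\Delta$;
\item if $s,g_is\in\Delta$ and $a\in\dom p_i$, then in $A$ every child of $B[a,s]$ meets $\dom p_i$, and every child of $B[p_ia,g_is]$ meets $\rng p_i$.
\end{enumerate}
\end{df}

\begin{lm}\label{lm:complete}
If all stabilizers $F_s$ are finitely generated, then every system extends to a complete one.
\end{lm}
\begin{proof}
Consider the components of the Schreier graph that contain a distance of $A$. In each of them take a finite subtree of a spanning tree, containing these distances and the ends of all edges outside the spanning tree. Let $\Delta$ be the set of vertices of these subtrees. The rest of each component consists of hanging trees, so (a) holds.

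For large $m$, embed $A$ isometrically in $\set{1,\dots,m}^\Delta$, where the distance is the largest coordinate at which two functions differ. Replace $A$ by this space, and extend each $p_i$ to a maximal partial injection with $d(p_ia,p_ib)=g_i\,d(a,b)$. In the situation of (b) both balls have $m$ children, and $p_i$ matches those meeting its domain with those meeting its range. If (b) failed, there would be an unmatched child on each side. We could then extend $p_i$ by sending a point of the first to a point of the second, contrary to maximality.
\end{proof}

Let a complete system be realized in an $F$-space, and put $X=FA$. With the edge $\set{h,hg_i}$ of the Cayley tree of $F$ we associate the \emph{edge set} $h\rng p_i=hg_i\dom p_i$, which is contained in $hA\cap hg_iA$.

\begin{lm}\label{lm:geodesic}
Let $h_0,\dots,h_\ell$ be a geodesic of the Cayley tree with edge sets $I_1,\dots,I_\ell$, and let $x\in h_0A$ and $y\in h_\ell A$. Then each $I_j$ contains a point at distance at most $d(x,y)$ from $x$. Consequently, the system determines $X$ over $\varphi$.
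\end{lm}
\begin{proof}
We use induction on $\ell$, the case $\ell=0$ being vacuous. Let $z\in I_\ell\subs h_{\ell-1}A$ be nearest to $y$, and put $s=d(y,z)$. If $s\leq d(x,y)$, then $d(x,z)\leq d(x,y)$, and the inductive hypothesis for $x$ and $z$ finishes the step.

Suppose that $s>d(x,y)$. Then $d(x,z)=s$, so $B[x,s]$ meets every $I_j$ by induction, whereas $B(x,s)$ misses $I_\ell$. Let $j$ be least such that $B(x,s)$ misses $I_j$. Then $B(x,s)$ meets $h_{j-1}A$. Thus $s$ occurs as a distance in $h_{j-1}A$, and it also occurs in $h_\ell A$. The reduced path $h_{j-1}^{-1}s,\dots,h_\ell^{-1}s$ therefore has both ends in $\Delta$, and so $h_j^{-1}s\in\Delta$ by~(a). By (b), every child of $B[x,s]$ that meets $h_{j-1}A$ meets $I_j$. This contradicts the choice of $j$.

It follows that $d(x,y)$ is the minimum of $\max\set{d(x,z_1),d(z_1,z_2),\dots,d(z_\ell,y)}$ over all choices of $z_j\in I_j$. Each of these distances is measured within one translate of $A$, so $d(x,y)$ does not depend on the realization.
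\end{proof}

Unlike a tower, $X$ need not contain nearest points to the points of its extensions. We assign an end of the Cayley tree to each missing point. A similar assignment appears in the theory of $\R$-trees built from systems of partial isometries; see~\cite{CHL}.

\begin{lm}\label{lm:gaps}
Any two $F$-spaces $Y_1,Y_2\geq X$ with finitely many orbits can be amalgamated over $X$ in an $F$-space over $\varphi$.
\end{lm}
\begin{proof}
Assume that $Y_1\cap Y_2=X$, and start with the pseudo-ultrametric~\eqref{eq:amalgam}. For $y\in Y_1\cup Y_2$ let $\xi_y$ be the restriction of $d(y,\cdot)$ to $X$. Call $\xi_y$ a \emph{gap} if it has no least value. Let $y_i\in Y_i\setminus X$. If $\xi_{y_1}(x)\neq\xi_{y_2}(x)$ for some $x$, then $d(y_1,y_2)$ is the larger of these two values. If the two functions coincide and have a least value, then $d(y_1,y_2)$ is that value. So $d(y_1,y_2)\in D\setminus\set0$ unless both points define the same gap.

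We claim that the stabilizer $F_\xi$ of a gap $\xi$ is cyclic. For $x\in X$ let $\Sigma_x$ be the set of $h\in F$ such that $hA$ meets the ball $B[x,\xi(x)]=\set{z\in X:\xi(z)\leq\xi(x)}$. By Lemma~\ref{lm:geodesic}, the sets $\Sigma_x$ are subtrees of the Cayley tree. They form a chain, and their intersection is empty because $A$ is finite and $\xi$ has no least value. Hence they have exactly one end in common. This end is fixed by $F_\xi$, and stabilizers of ends in a free group are cyclic.

For a gap $\xi$ put $Z_\xi=\set{y:\xi_y=\xi}$. The distances within $Z_\xi\cap Y_i$ are less than all values of $\xi$. A point outside $Z_\xi$ has the same distance to all points of $Z_\xi$, and this distance is at least some value of $\xi$. So we may change the pseudo-ultrametric inside each $Z_\xi$, as long as it stays below the values of $\xi$.

Suppose that $Z_\xi$ meets both $Y_1$ and $Y_2$. The cyclic group $F_\xi$ has finitely many orbits on $Z_\xi\cap Y_i$, so this space has a center $o_i$ by Lemma~\ref{lm:center}. Choose the centers equivariantly in $\xi$, and redefine
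\[
d(y_1,y_2)=\max\set{d(y_1,o_1),d(y_2,o_2)}\qquad(y_i\in Z_\xi\cap Y_i).
\]
Now all distances lie in $D$. Identifying points at distance zero gives the amalgam.
\end{proof}

\subsection{The characterization}

\begin{tw}\label{thm:tuples}
Let $n\geq2$. An action $\varphi$ of the free group $F$ of rank $n$ on $\Qpos$ has a generic lift to $\U$ if and only if both of the following hold:
\begin{enumerate}
\item the stabilizer of every distance is finitely generated;
\item the set of distances fixed by $F$ is unbounded.
\end{enumerate}
\end{tw}
\begin{proof}
We show that, over $\varphi$, (W) is equivalent to (1) and (J) is equivalent to (2).

Lemmas~\ref{lm:complete}--\ref{lm:gaps} show that (1) implies (W). Suppose that $F_r$ is not finitely generated. Let $\cc$ say that $o$ is fixed by all generators and that $d(o,x)=r$. Consider any system $A\leq\U$ extending $\cc$, and a lift $\gamma$ satisfying it. There is an edge $s\to g_is$ outside a spanning tree of the component of $r$ such that the sphere $S=\set{y:d(o,y)=s}$ misses $A$. Choose a loop $w=w_2g_iw_1\in F_r$, with $w_1r=s$, that uses this edge exactly once.

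Let $u$ be an isometry of $\U$ that is the identity outside $S$. Replacing $\gamma(g_i)$ by $\gamma(g_i)u$ gives a lift $\gamma'$ that still satisfies the system, and
\[
\gamma'(w)x=\gamma(w_2g_i)\,u\,\gamma(w_1)x.
\]
Such isometries $u$ act transitively on $S$, so we can arrange both $\gamma'(w)x=x$ and $\gamma'(w)x\neq x$. Thus no extension of $\cc$ decides $\cc$, and (W) fails by Observation~\ref{obs:decides}.

If (2) holds, any two systems can be placed at a large fixed distance from each other, which gives (J). Suppose instead that for some $r>0$ no distance $s\geq r$ is fixed by $F$. Some generator, say $g_1$, moves $r$. After replacing $g_i$ by $g_1g_i$ whenever $g_i$ fixes $r$, we may assume that all generators move $r$. Consider the system with points $x_1,\dots,x_n$ at mutual distance $r$ and the equations $g_ix_i=x_i$. We claim that it cannot be realized together with a global fixed point $o$. Otherwise $s_i=d(o,x_i)$ is fixed by $g_i$, and so differs from $r$. As $n\geq2$, some $s_i$ is at least $r$, and hence greater than $r$. Then all the $s_i$ are equal, and their common value is fixed by $F$, a contradiction. So (J) fails.
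\end{proof}

\begin{uwgi}
The trivial action satisfies (1) and (2), and we recover ample generics for $\Iso(\U)$. So does an action that is free on $\Q\cap(0,1)$ and trivial elsewhere. On the other hand, a pair $\seq{\psi,\operatorname{id}}$ with $\psi\neq\operatorname{id}$ never has a generic lift, since the stabilizer of a distance moved by $\psi$ is the kernel of an epimorphism $F\to\Z$.
\end{uwgi}

\section{Groups with no generic dc-action}

In this section we prove the converse to Theorem~\ref{thm:main}(2) announced in the introduction. All spaces are unordered, and the action on the distances is not prescribed. Each obstruction comes from Observation~\ref{obs:decides}.

\begin{prop}\label{prop:fg}
A group $\Gamma$ with a generic dc-action is finitely generated.
\end{prop}
\begin{proof}
Let $\cc'$ be a condition, in a $\Gamma$-space $X$, that decides the condition consisting of one point $x$. Let $H$ be a proper subgroup containing the finitely many group elements mentioned in $\cc'$. Let $\Gamma$ act diagonally on $X\times\Gamma/H$, with a new largest fixed distance between different copies of $X$. Then $\cc'$ is realized in $X\times\set H$, and $d(x,gx)$ is the largest distance in the orbit of $x$ exactly when $g\notin H$. So there is at most one such $H$, and $\Gamma$ must be finitely generated.
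\end{proof}

\begin{observation}\label{obs:force}
Suppose that a subgroup $H$ has a finite subnormal series whose factors are finitely generated or periodic. Then the statement that $H$ fixes a distance is equivalent to finitely many equations, because an element fixes a distance whenever one of its positive powers does.

Let $L\lhd G$ have such a series, and suppose that $G/L\cong\Z^k$, with a basis represented by $t_1,\dots,t_k$. A condition can then say, for each $j$, that a distance $a_j>0$ is fixed by the normal subgroup $\seq{L,t_{j+1},\dots,t_k}$ and that $a_j<t_ja_j$. In any realization, the interval
\[
J=\set{s>0: a_j<s<t_ja_j\text{ for all }j}
\]
is $L$-invariant. It is also disjoint from $gJ$ for $g\notin L$, as one sees from the first nonzero coordinate of $gL$. We call $J$ an \emph{$L$-block}. Every $L$-order $Q$ occurs inside an $L$-block. To see this, order the copies of $Q$ in the induced $G$-set $G\times_LQ$ lexicographically, and equivariantly insert $a_j$ just before the copies whose first $j$ coordinates vanish. In particular, a condition can ensure that a distance has stabilizer exactly $L$.
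\end{observation}

As in~\cite{GKM}, a subgroup $K\leq N$ is \emph{isolated} if it is finitely generated and some finite subset of $N\setminus K$ meets every subgroup of $N$ properly containing $K$.

\begin{lm}\label{lm:intersection}
Let $G$ have a generic dc-action, and let $G_1,G_2\lhd G$ have free abelian quotients. Suppose that $G_1$ is finitely generated and that $G_2$ is finitely generated or periodic. Then $N=G_1\cap G_2$ has an isolated subgroup.
\end{lm}
\begin{proof}
By Proposition~\ref{prop:fg} and Observation~\ref{obs:force}, there is a condition $\cc$ ensuring the following: distances $s_1>s_2>0$ have stabilizers $G_1$ and $G_2$, a point $o$ is fixed by $G$, a point $o_1$ is fixed by $G_1$, and $d(o,o_1)=s_1$, $d(o_1,x)=s_2$. It is realized in a tower with levels $G/G$, $G/G_1$ and $G/N$. Let $\cc'$, with set of points $A$ in a $G$-space $X$, decide $\cc$.

Put $C=B(x,s_2)$. If $gC$ meets $C$, then comparing distances to $o$ gives $g\in G_1$, and comparing distances to $o_1$ then gives $g\in N$, so $gC=C$. The stabilizer of $C$ is therefore
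\[
K=\set{g\in N: d(x,gx)<s_2}.
\]
This group is the same in all realizations of $\cc'$. We show that it is isolated in $N$. For $a\in A\cap GC$ choose $g_a$ with $a\in g_aC$, depending only on the translate of $C$ containing $a$, and with $g_x=1$.

Let $K_0\leq K$ be generated by the elements $g_b^{-1}hg_a$, where $ha=b$ is an equation of $\cc'$ between points of $GC$. Replace $GC$ by the induced space $G\times_{K_0}C$. Thus each $gC$ is replaced by several copies of itself. We put these at mutual distance $gs_2$ and pull back all other distances from $X$. Sending $a\in A\cap GC$ to the class of $(g_a,g_a^{-1}a)$ realizes $\cc'$ in the new space, where the stabilizer of $B(x,s_2)$ is $K_0$. Hence $K=K_0$ is finitely generated.

Now suppose that $K\leq K'\leq N$ and that $K'\setminus K$ contains none of the elements $g_a^{-1}g_b$. Equivariantly insert a new distance $gs_2^-$ immediately below each $gs_2$. The set $gK'C$ is a union of children of one ball of radius $gs_2$. For each $g$, lower the distance between these children to $gs_2^-$. The result is a $G$-space in which no distance in $A$ has changed and the stabilizer of $B(x,s_2)$ is $K'$. Hence $K'=K$.
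\end{proof}

Below, \emph{rank} means Pr\"ufer rank.

\begin{lm}\label{lm:nilpotent}
A nilpotent group $N$ with an isolated subgroup $K$ has finite rank.
\end{lm}
\begin{proof}
Let $W$ be the normalizer of $K$ modulo $K$. Some finite set of nontrivial elements meets all nontrivial subgroups of $W$. So $W$ is periodic and has finitely many subgroups of prime order, and hence its abelian subgroups satisfy the minimal condition. A solvable group with the latter property is a \v{C}ernikov group, so $W$ has finite rank. As $K$ is finitely generated and nilpotent, the normalizer of $K$ has finite rank too.

Let $(Z_j)$ be the upper central series of $N$, let $k_1,\dots,k_m$ generate $K$, and put $C_j=\set{g\in N:[g,K]\subs Z_j}$. The centralizer $C_0$ has finite rank by the above. The map $g\mapsto([g,k_i]Z_j)_i$ embeds $C_{j+1}/C_j$ into $(Z_{j+1}/Z_j)^m$, and $Z_{j+1}\leq C_j$. By induction all $C_j$ have finite rank, and $C_j=N$ for large $j$.
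\end{proof}

\begin{lm}\label{lm:dense}
Let $N\lhd\Gamma$ be nilpotent of finite rank, with $\Gamma/N\cong\Z^k$. If some homomorphism $\tau\colon N\to\Q$ has noncyclic image, then $\Gamma\times\Z$ has no generic dc-action.
\end{lm}
\begin{proof}
Write $G=\Gamma\times\seq z$ and $L=N\times\seq z$. Extend $\tau$ to $L$ by $\tau(z)=0$, and fix $n_0\in N$ with $\tau(n_0)>0$. Let $\cc$ say that distances $u<v<n_0u$ lie in an $L$-block, that $\ker\tau$ fixes $u$, and that $zv\neq v$. This is a condition by Observation~\ref{obs:force}. A suitable $L$-order is obtained from $\tau(N)$ by inserting, after each point, a copy of $\Z$ shifted by $z$. In every realization, $hu\mapsto\tau(h)$ is an order isomorphism from $Lu$ onto the dense subgroup $\tau(N)$ of $\Q$, and $v\notin Lu$.

Let $\cc'$ extend $\cc$, with set of points $A$ in a $G$-space $X=GA$ over $D$. We will realize $\cc'$ with $v$ in a different cut of $Lu$. This shows that no extension decides $\cc$.

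\emph{Moving the distances.} Let $I$ be the convex hull of $Lu$ in $D$. It lies in the block, so $gI\cap I=\emptyset$ for $g\notin L$. The map $m(s)=\sup\set{\tau(h):h\in L,\ hu\leq s}$ from $I$ to $\R$ is nondecreasing and satisfies $m(hs)=m(s)+\tau(h)$. Let $S$ be the largest interval containing $v$ and disjoint from $Lu$. It is a final or an initial segment of a fiber of $m$. We treat the first case; the second is symmetric, with $\eps<0$ below.

For $\eps>0$ let $m_\eps$ equal $m+\eps$ on $LS$ and $m$ on the rest of $I$. Reorder $I$ according to $m_\eps$, breaking ties by the old order, and transport this order to the translates of $I$. We obtain an invariant order $<_\eps$ on the $G$-set $D$. On any given finite set it agrees with $<$ for all small $\eps$. By density, the cut of $v$ in $Lu$ has changed.

\emph{Keeping the points.} Turn $X$ into a graph whose edges are the translates of pairs of distinct points of $A$, each labeled by its distance. For $x\neq y$, let $d_\eps(x,y)$ be the infimum over all paths from $x$ to $y$ of the $<_\eps$-largest label on the path. The infimum is taken in the completion of $(D\setminus\set0,<_\eps)$ with both endpoints, placed above $0$. This is an invariant ultrametric. It realizes $\cc'$ for small $\eps$ once we prove the following claim: for each edge $(a,b)$ with label $r$ and all small $\eps$, every path from $a$ to $b$ has a label $\geq_\eps r$.

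If $r\notin GI$, comparisons with $r$ are unchanged and the claim is clear. So, after translating, assume that $r\in I$. One of the balls $B(a,r)$ and $B(b,r)$, call it $C$, has the property that every $h\in L$ with $hC\cap C\neq\emptyset$ fixes $r$. Otherwise, passing to inverses if needed, we find $h_1,h_2\in L$ that decrease $r$ and map $B[a,r]$ into $B(a,r)$ and into $B(b,r)$, respectively. They then generate a free semigroup, which is impossible in a nilpotent group.

Every path from $a$ to $b$ contains an edge leaving $C$, and such edges have labels $\geq r$. For labels outside $I$ this remains true for $<_\eps$. The oriented edges with labels in $I$ form finitely many $L$-orbits. If two edges in one of these orbits both start in $C$, they differ by an element fixing $r$, so their labels compare with $r$ in the same way under $<_\eps$. Hence only finitely many inequalities need to be preserved, and the claim follows.
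\end{proof}

The next theorem applies in particular to metabelian groups and, by the Lie--Kolchin--Mal'cev theorem, to solvable linear groups.

\begin{tw}\label{thm:converse}
For a countable virtually nilpotent-by-abelian group $\Gamma$ the following are equivalent:
\begin{enumerate}[label={\rm(\alph*)}]
\item $\Gamma$ is virtually polycyclic;
\item $\Gamma_0\times\Z^m$ has a generic dc-action on $\U$ for every subgroup $\Gamma_0$ of finite index and every $m\geq0$.
\end{enumerate}
\end{tw}
\begin{proof}
Theorem~\ref{thm:main} gives (a)~$\Rightarrow$~(b). Assume (b). By Proposition~\ref{prop:fg}, $\Gamma$ is finitely generated. So there are a finite index subgroup $\Gamma_0$ and an epimorphism $\psi\colon\Gamma_0\to\Z^k$ with nilpotent kernel $N$. In $\Gamma_0\times\Z^k$, the group $N$ is the intersection of $\Gamma_0\times\set0$ with the graph of $\psi$. Both of these are finitely generated normal subgroups with quotient $\Z^k$. By Lemmas~\ref{lm:intersection} and~\ref{lm:nilpotent}, $N$ has finite rank.

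By Lemma~\ref{lm:dense}, every homomorphism $N\to\Q$ has cyclic image. The quotient of $N/[N,N]$ by its torsion subgroup embeds in some $\Q^d$, so it is finitely generated. Moreover, $N/[N,N]$ is a finitely generated module over the Noetherian ring $\Z[\Z^k]$. Hence its torsion subgroup has finite exponent, and so is finite, being of finite rank. Thus $N/[N,N]$ is finitely generated, and therefore so is the nilpotent group $N$. It follows that $\Gamma_0$ is polycyclic.
\end{proof}

\begin{uwgi}
Neither the lamplighter group $(\Z/2)\wr\Z$ nor the group $\operatorname{BS}(1,2)\times\Z$, where $\operatorname{BS}(1,2)=\Z[1/2]\rtimes\Z$, has a generic dc-action. For the first, apply Lemmas~\ref{lm:intersection} and~\ref{lm:nilpotent} with $G_1=G$ and $G_2=\bigoplus\Z/2$. For the second, apply Lemma~\ref{lm:dense}. So Theorem~\ref{thm:main}(2) already fails for finitely presented metabelian groups of finite rank. Note also that every action of the lamplighter group on the order $\Q$ factors through $\Z$, so it has a generic action there. Hence a generic action on the distances does not guarantee one on $\U$.
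\end{uwgi}

Our proof of Theorem~\ref{thm:converse} relies on the nilpotency of $N$, and we do not know whether it can be avoided.

\begin{question}\label{que:solvable}
Does Theorem~\ref{thm:converse} hold for all countable virtually solvable groups?
\end{question}

\end{document}
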